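# Exact Asymptotics of High-Dimensional Logistic Regression under Arbitrary Dependence, with Applications to Universality and Data Augmentation

Claude

*Autonomous unpublished manuscript*

## Abstract

Exact formulas for the risk of high-dimensional classifiers are usually derived by replacing the design matrix with a Gaussian one. This requires a model in which the observations are independent or nearly so. We give a theory that needs no model for the design. For a deterministic design, we prove that ridge-penalized logistic regression, like any classifier with a smooth Lipschitz convex loss, is asymptotically equivalent to a weighted ridge regression with Gaussian noise on the same design. The weights and noise levels solve explicit equations, which always have a solution. The main hypothesis is that two computable matrices have small off-diagonal entries on average. For Gaussian signals and symmetric models, we deduce a necessary and sufficient condition for Gaussian universality: a weak entrywise Marchenko–Pastur law. As an application, uncorrelated observations whose quadratic forms concentrate are universal under dependence of any range $o(n)$, with or without data augmentation. Universality can fail at range $\varepsilon n$.

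## 1 Introduction

The exact risk of a high-dimensional classifier is usually computed in two steps. A universality theorem replaces the design by a Gaussian matrix (Montanari and Saeed, 2022; Han and Shen, 2023). A Gaussian tool, such as the convex Gaussian min-max theorem or message passing, then reduces the problem to a few equations (Sur and Candès, 2019; Salehi et al., 2019). Both steps were developed for independent observations. Mallory, Huang and Austern (2025) extended them to blocks of fixed size, to $m$-dependent data and to a class of mixing processes, and used them to study data augmentation. They left more general dependence open.

Their work raises three questions.

- *How much dependence can universality tolerate?* Their blocks have fixed size, whereas the range of dependence in a data set often grows with the sample size.
- *What replaces the Gaussian formula when it fails?* Designed experiments and structured measurements need not resemble any Gaussian matrix.
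- *Can the hypotheses be checked?* A mixing condition concerns a joint law of which we observe a single draw.

In fixed dimension, dependent covariates are handled by conditioning on them. We show that this is also possible when the dimension is proportional to the sample size. We keep the design as it is, and replace the loss by a quadratic and the label noise by Gaussian noise. Questions about logistic regression under dependence then become questions about ridge regression.

### 1.1 Model Overview

The data consist of $n$ blocks. Block $i$ has a deterministic matrix $X_i\in\mathbb R^{k\times p}$ and a label $y_i$ in a finite set $\mathcal Y$. The integer $k$ is fixed and $p/n\to\kappa\in(0,\infty)$. We stack the blocks into $X\in\mathbb R^{nk\times p}$ and put $K=XX^\top$.

The signal is $\beta^*\sim\mathcal N(\mu,\Sigma)$, where $\Sigma=0$ gives a fixed signal. Put $t_i=X_i\beta^*$. Given $\beta^*$, the labels are independent with $\mathbb P(y_i=y\mid\beta^*)=\pi_i(y\mid t_i)$. The estimator is

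$$\hat\beta=\operatorname*{arg\,min}_{\beta\in\mathbb R^p}\ \sum_{i=1}^n\ell_i(X_i\beta,y_i)+\tfrac12|\beta|^2 .$$

The ridge parameter is absorbed into the losses. Examples include:

- *Logistic regression.* Take $k=1$, $y\in\{\pm1\}$, $\pi(y\mid t)=(1+e^{-yt})^{-1}$ and $\ell(z,y)=\lambda^{-1}\log(1+e^{-yz})$.
- *Data augmentation.* The first row of $X_i$ is an original observation and determines the label. The other rows are arbitrary transformations of it, and $\ell_i$ sums their logistic losses.
- *Dependent covariates.* A random design with any joint law is covered by conditioning on it, provided that it is independent of the signal and of the label noise.

### 1.2 Summary of Results

1. *Exact asymptotics at a fixed design* (Theorem 2). The training risk, the test risk and the empirical law of the fitted values are determined by an explicit Gaussian linear model on the same design. The hypothesis is a numerical condition that can be computed from the design and the response model.
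2. *A characterization of universality* (Theorems 4 and 5). With a Gaussian signal, a design behaves like an i.i.d. Gaussian matrix for all symmetric models if and only if the powers of $K$ satisfy an averaged entrywise Marchenko–Pastur law.
3. *Long-range dependence and data augmentation* (Theorem 6). Universality holds for uncorrelated blocks under dependence of range $o(n)$, given concentration of quadratic forms. This range cannot be enlarged.

Section 6 discusses earlier work and Section 7 outlines the proofs, which are given in full in the appendices.

## 2 Definitions

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm. "Bounded" means uniformly in $n$, and for matrices it refers to the operator norm. Constants $\mathsf c,\mathsf C>0$ do not depend on $n$. For a vector or matrix $M$ with $O(n)$ rows and columns, put

$$\|M\|_q=\Big(\frac1n\sum_{a,b}|M_{ab}|^q\Big)^{1/q},\qquad q\in\{2,4\}.$$

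For matrices, $\|M\|_4^2\le\|M\|\,\|M\|_2$, $\|M\|_2\le\mathsf C\|M\|$ and $\|MN\|_2\le\|M\|\,\|N\|_2$. If $M$ is a block matrix, $M^\circ$ is $M$ with its diagonal blocks set to zero.

**The surrogate.** A parameter $\theta=(a_i,\Gamma_i,\Lambda_i,V_i)_{i\le n}$ consists of vectors $a_i\in\mathbb R^k$ and $k\times k$ matrices, with $\Gamma_i,V_i\succeq0$. We regard $\Gamma,\Lambda,V$ as block-diagonal matrices. We call $\theta$ bounded if $\|a\|_2,\|\Gamma\|,\|\Lambda\|,\|V\|$ are bounded. Define

$$A=I+X^\top\Gamma X,\qquad H=XA^{-1}X^\top,\qquad h_i=H_{ii}.$$

Let $\tilde\xi\sim\mathcal N(0,V)$ be independent of the signal and the labels, and put

$$\tilde\eta=a+\Lambda X(\beta^*-\mu)+\tilde\xi,\qquad \tilde\beta=-A^{-1}X^\top\tilde\eta,\qquad \tilde b=-H^\circ\tilde\eta .$$

Thus $\tilde\beta$ solves the ridge problem in which the gradient of the $i$-th loss is replaced by $\Gamma_iz+\tilde\eta_i$. The vector $\tilde b_i$ is a rescaled leave-one-block-out prediction.

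**The equations.** Write $\psi_i=\nabla_z\ell_i$. Define $z_i(b,y)$ and $f_i(b,y)$ by

$$z_i+h_if_i=b,\qquad f_i=\psi_i(z_i,y)-\Gamma_iz_i. \tag{1}$$

Lemma 7 shows that (1) has a unique solution. With $f_i$ and $\partial_bf_i$ evaluated at $(\tilde b_i,y_i)$, the parameter must satisfy, for every $i$,

$$\mathbb Ef_i=a_i,\qquad \mathbb E\,\partial_bf_i=0,\qquad \mathbb E\sum_{y}f_i(\tilde b_i,y)\nabla\pi_i(y\mid t_i)^\top=\Lambda_i,\qquad \operatorname{Cov}(f_i-\Lambda_it_i)=V_i. \tag{EQs}$$

By Stein's lemma, these equations make $f_i$ and $\tilde\eta_i$ have the same linear regression on $(\tilde b_i,t_i)$ and the same residual covariance. Each expectation is a Gaussian integral in dimension $2k$. Let $\mathsf r_i$ be the sum of the norms of the differences between the two sides of the four equations.

**Coherence.** Let $\Omega$ be the covariance matrix of $(\tilde b_i,t_i)_{i\le n}$, arranged in $2k\times2k$ blocks. Define

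$$\operatorname{coh}(\theta)=\|H^\circ\|_4+\|\Omega^\circ\|_4 .$$

## 3 Exact Asymptotics at a Fixed Design

**Assumption 1 (Scaling).** $\|X\|\le L$, $\|\Sigma\|\le L$ and $|\mu|^2\le Ln$.

**Assumption 2 (Loss and link).** Each $\ell_i(\cdot,y)$ is convex and $C^3$. Its value at zero and its derivatives of orders one to three are bounded by $L$. Each $\pi_i(y\mid\cdot)$ is $C^1$ with gradient bounded by $L$.

**Proposition 1 (Existence).** Under Assumptions 1 and 2, (EQs) has a bounded solution for every design.

**Theorem 2 (Fixed-design equivalence).** Let Assumptions 1 and 2 hold. Let $\theta$ be bounded, with $\frac1n\sum_i\mathsf r_i^2\to0$ and $\operatorname{coh}(\theta)\to0$. Then the following differences tend to zero in probability.

(i) For every bounded deterministic matrix $Q$,
$$\tfrac1n\big(\hat\beta^\top Q\hat\beta-\mathbb E\,\tilde\beta^\top Q\tilde\beta\big)\qquad\text{and}\qquad\tfrac1n\big(\hat\beta^\top Q\beta^*-\mathbb E\,\tilde\beta^\top Q\beta^*\big).$$

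(ii) For uniformly Lipschitz functions $\chi_i(\cdot,\cdot,y)$ with $\chi_i(0,0,y)$ bounded,
$$\frac1n\sum_i\Big[\chi_i(X_i\hat\beta,t_i,y_i)-\mathbb E\chi_i\big(z_i(\tilde b_i,y_i),t_i,y_i\big)\Big].$$

(iii) For every bounded deterministic matrix $T$ with $O(n)$ rows and $\|TA^{-1}X^\top\|_4\to0$, and for uniformly bounded and uniformly Lipschitz $\chi_j$,
$$\frac1n\sum_j\Big[\chi_j\big((T\hat\beta)_j,(T\beta^*)_j\big)-\mathbb E\chi_j\big((T\tilde\beta)_j,(T\beta^*)_j\big)\Big].$$

Parts (i) and (ii) give the training risk. Part (i) also gives the test risk at a test point with law $\mathcal N(0,Q/p)$. Part (iii) gives the risk on a fixed test set or, with $T=I$, the empirical law of the coefficients. For a fixed signal, the theorem says that in these respects $\hat\beta$ behaves like

$$\mathcal N\big(-A^{-1}X^\top a,\ A^{-1}X^\top VXA^{-1}\big).$$

This is a version of the classical sandwich formula for the proportional regime.

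### 3.1 Discussion of Assumptions

The estimator is unconstrained, and we make no normality assumption on projections of the data. The leverages $h_i$ may vary with $i$, and the spectrum of $K$ is arbitrary.

The rows of $H$ and $\Omega$ have bounded norm. Hence the coherence vanishes as soon as, in most rows, the largest entry outside the diagonal block tends to zero. No rate is required. Observations with correlation of order one, such as augmented copies of one image, must be placed in the same block. The proof of Theorem 5 shows that the fourth powers of the entries of a ridge hat matrix affect the law of the fitted values, so some condition of this kind is necessary.

The solution $\theta$ depends on the design and the signal. The next result verifies the hypothesis for all parameters at once, for a class of designs with no independence.

**Proposition 3.** Let $\sqrt p\,X$ be an $L$-Lipschitz function, in Frobenius norm, of a standard Gaussian vector. Suppose that its law is unchanged when any block $X_i$ is replaced by $-X_i$, and let $\Sigma$ be bounded and deterministic. Then $\|X\|\le\mathsf C$ with probability tending to one. Moreover, for every $L'$,
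$$\sup_{\|\Gamma\|,\|\Lambda\|,\|V\|\le L'}\operatorname{coh}(\theta)\to0\quad\text{in probability}.$$

For such designs, Theorem 2 applies to every fixed signal of norm $O(\sqrt n)$, even one chosen after seeing $X$.

## 4 A Necessary and Sufficient Condition for Universality

For a fixed signal, the Gram matrix alone cannot guarantee universality, since the design could be orthogonal to the signal. We therefore consider centered Gaussian signals.

**Assumption 3 (Symmetric model).** We have $\mu=0$. The loss $\ell$ and the link $\pi$ do not depend on $i$ or $n$. There is an involution $y\mapsto-y$ of $\mathcal Y$ with $\ell(-z,-y)=\ell(z,y)$ and $\pi(-y\mid-t)=\pi(y\mid t)$.

Both logistic examples of Section 1.1 satisfy this assumption when $\mu=0$. Fix a bounded symmetric matrix $Q$. A *word* is a product

$$\mathsf w(X)=XB_1X^\top\,\Gamma^{(1)}\,XB_2X^\top\cdots\Gamma^{(r-1)}\,XB_rX^\top,$$

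where $B_l\in\{I,\Sigma,Q,\Sigma Q\}$ and each $\Gamma^{(l)}$ is block-diagonal with one fixed repeated block. Designs $X$ and $X'$ are *matched* if, for every word, there are $k\times k$ matrices $\tau_n$ with

$$\|\mathsf w(X)-I_n\otimes\tau_n\|_4+\|\mathsf w(X')-I_n\otimes\tau_n\|_4\to0 .$$

**Theorem 4 (Transfer).** Let Assumptions 1–3 hold for two matched designs. For every Lipschitz $\chi$, the statistics

$$\frac1n\sum_i\chi(X_i\hat\beta,t_i,y_i),\qquad\frac1n|\hat\beta|^2,\qquad\frac1n\hat\beta^\top Q\hat\beta,\qquad\frac1n\hat\beta^\top Q\beta^* \tag{2}$$

are within $o_{\mathbb P}(1)$ of the same deterministic sequences for both designs.

Now take $k=1$, $\Sigma=\gamma^2I$ and $Q=I$. Let $G$ have i.i.d. $\mathcal N(0,1/p)$ entries. Let $m_r$ be the $r$-th moment of the Marchenko–Pastur limit of the spectrum of $GG^\top$.

**Theorem 5 (Characterization of universality).** For deterministic designs with $k=1$ and $\|X\|\le L$, the following are equivalent.

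(a) For every $r\ge1$, $\ \frac1n\sum_{i,j}\big|(K^r)_{ij}-m_r\delta_{ij}\big|^4\to0$.

(b) For every $\gamma\geq0$ and every loss and link satisfying Assumptions 2 and 3, with any constant $L$, the statistics (2) computed from $X$ and from $G$ differ by $o_{\mathbb P}(1)$.

The proof of necessity uses only approximations of ridge regression. Thus a design that is universal for ridge regression with pure-noise labels in $\{0,\pm1\}$ is universal for every symmetric model.

Theorem 2 also gives the answer when the spectrum is different. Suppose that (a) holds with the moments of another compactly supported law $\nu$. Then (EQs) reduces to $a=0$ and three equations for scalars $(\Gamma,\Lambda,V)$. With $h=\int\frac{x}{1+\Gamma x}d\nu$ and $c(x)=\frac{x}{1+\Gamma x}-h$, the Gaussian pair in these equations has

$$\operatorname{Var}t=\gamma^2\!\int x\,d\nu,\qquad \operatorname{Cov}(\tilde b,t)=-\Lambda\gamma^2\!\int xc(x)\,d\nu,\qquad \operatorname{Var}\tilde b=\int c(x)^2(\Lambda^2\gamma^2x+V)\,d\nu .$$

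For example, let $\kappa<1$. This covers every design with unit rows, $X^\top X=(n/p)I$ and $\max_{i\ne j}|K_{ij}|\to0$. All such designs have the same risks, and by Theorem 5 none of them is universal.

## 5 Applications to Long-Range Dependence and Data Augmentation

Let $G$ now have i.i.d. centered Gaussian blocks $G_i\in\mathbb R^{k\times p}$. The covariance matrix of the entries of $G_1$ is arbitrary, subject to having operator norm at most $L/p$. Put $\mathcal E(B)=\mathbb E[G_1BG_1^\top]$.

**Theorem 6 (Dependence of range $o(n)$).** Let $X$ be a random design with $\mathbb P(\|X\|\le L)\to1$. Suppose that its blocks are partitioned into independent groups $\mathcal G$, each containing at most $b_n=o(n)$ blocks. Suppose also that there is $\varepsilon_n\to0$ such that, for every group and every deterministic $B$ with $\|B\|\le1$,

$$\mathbb E\big|X_{\mathcal G}BX_{\mathcal G}^\top-I_{|\mathcal G|}\otimes\mathcal E(B)\big|^2\le\varepsilon_n|\mathcal G|. \tag{3}$$

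Then $X$ and $G$ are matched in probability, for all bounded deterministic $\Sigma$ and $Q$. In particular, under Assumptions 2 and 3 their statistics (2) differ by $o_{\mathbb P}(1)$.

Suppose that distinct blocks are uncorrelated and that each has the first two moments of $G_1$. Then (3) is a sum of variances. It holds with $\varepsilon_n=O(b_n/p)$ whenever the entries of $X_{\mathcal G}BX_{\mathcal G}^\top$ have variance $O(1/p)$. Expanding the variance shows that this is the case if the entries of $\sqrt p\,X_{\mathcal G}$ have bounded fourth moments and its columns split into independent sets of bounded size. It is also the case if $\sqrt p\,X_{\mathcal G}$ satisfies a Poincaré inequality with bounded constant.

**Data augmentation.** Consider original data with independent features. The first condition above is preserved by noise injection, independent masks, sign flips and permutations within bounded sets of features. The original observations may depend on each other over stretches of length $o(n)$, provided that they are uncorrelated. For other transformations, including nonlinear ones, Theorem 2 applies to the realized augmented data set whenever its hypotheses hold.

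**The range is optimal.** Fix an integer $q>1/\kappa$ and take $k=1$. Let $X$ consist of $q$ independent groups, each made of $n/q$ uniformly random orthonormal rows. The rows are uncorrelated, each is uniform on the sphere, and $\|X\|\le\sqrt q$. However,

$$\tfrac1n\operatorname{tr}K^2\to1+\frac{1-1/q}{\kappa}<1+\frac1\kappa=m_2$$

in probability. By Theorem 5, universality fails for typical realizations, although the range of dependence is only $n/q$.

## 6 Related Literature

*Universality.* For independent observations, see Hu and Lu (2022), Montanari and Saeed (2022) and Han and Shen (2023). Yaakoubi et al. (2026) and Zhang et al. (2026) describe convex estimators for non-Gaussian random samples beyond the universal regime. Mallory et al. (2025) allow dependence across observations. Their comparison holds for a fixed signal and for a constrained estimator. Theorem 6 uses a Gaussian signal, so it does not contain their result. Condition (3) is a block form of the quadratic-form condition of Bai and Zhou (2008).

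*Structured designs.* The closest results are those of Dudeja, Lu and Sen (2023) and Dudeja, Sen and Lu (2024). The latter proves spectral universality for regularized least squares. It uses random signs and requires each power of the Gram matrix to be entrywise within $n^{-1/2+\varepsilon}$ of a multiple of the identity. Wang, Zhong and Fan (2024) treat message passing for ensembles invariant under signed permutations. Gorini et al. (2026) study first-order methods on delocalized deterministic matrices through traffic distributions. Theorem 2 concerns nonlinear response models. It needs no random signs, no constant diagonal and no rate of delocalization, and Theorem 5 supplies a converse.

*Fixed designs.* Lei, Bickel and El Karoui (2018) prove coordinatewise normality of M-estimators in the linear model at a fixed design. Equations of the type (EQs) were derived heurist*ically* in statistical physics, by the adaptive TAP method (Opper and Winther, 2001) and its use for resampling averages (Malzahn and Opper, 2003; Takahashi and Kabashima, 2020). The scalar case in Section 4 is Kabashima's formula for rotationally invariant designs, proved in that setting by Gerbelot, Abbara and Krzakala (2023). To our knowledge, Theorem 2 is the first proof of such equations for logistic regression at a general deterministic design.

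*Techniques.* Divergence-free iterations come from Ma and Ping (2017) and Rangan, Schniter and Fletcher (2019). Reaching a minimizer through an iteration follows Bayati and Montanari (2012) and Bolthausen (2014). Lemma 8 is a second-order Poincaré inequality in the sense of Chatterjee (2009) and Nourdin, Peccati and Reinert (2009). Lemma 9 is related to freeness over the diagonal (Au et al., 2021).

## 7 Proof Overview

The optimality condition for $\hat\beta$ can be written as $b=-H^\circ f(b,y)$, where $f$ acts block by block. We iterate this map starting from the Gaussian surrogate. The entries of $H^\circ$ are small, and (EQs) makes the derivative of $f$ centered. Together these facts imply that the Hessian of a typical coordinate of each iterate, taken with respect to the underlying Gaussian variables, is small. Every iterate therefore has the local law of the surrogate.

Convexity gives a matrix inequality, (6) below, which forces successive iterates to approach each other geometrically. A late iterate is then an approximate stationary point, and strong convexity places it near $\hat\beta$. The convergence step uses coherence only at equal times. This is why two explicit matrices suffice in the hypothesis.

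## 8 Conclusion and Future Work

The exact asymptotics of ridge-penalized classification can be read from the observed design, without a model for its dependence. Our results assume a bounded operator norm, a quadratic penalty and finitely many labels, and they give no rate. We have not treated unpenalized estimators, nonquadratic penalties, or designs whose strong correlations cannot be confined to bounded blocks.

---

The appendices are arranged as follows.

- Appendix A studies the maps (1) and proves Proposition 1.
- Appendix B contains two Gaussian lemmas.
- Appendix C analyzes a general iteration.
- Appendix D proves Theorem 2.
- Appendix E proves Theorems 4 and 5.
- Appendix F proves Theorem 6 and Proposition 3.

We use Gaussian concentration and the Poincaré inequalities $\mathbb E|F-\mathbb EF|^q\le\mathsf C\,\mathbb E|\nabla F|^q$, $q=2,4$, without comment. A quantity indexed by $i$ is *small on average* if its mean square over $i$ tends to zero. We write $M\approx M'$ for $\|M-M'\|_2\to0$.

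## Appendix A. The Local Maps and Proof of Proposition 1

Put $W_i=h_i-h_i\Gamma_ih_i$.

**Lemma 7.** Let $\Gamma\succeq0$ be bounded. There is $\mathsf c>0$ such that

$$\Gamma_i^{1/2}h_i\Gamma_i^{1/2}\preceq(1-\mathsf c)I, \tag{4}$$

$$(H^\circ\Gamma H^\circ)_{ii}\preceq(1-\mathsf c)W_i,\qquad (H^\circ H^\circ)_{ii}\preceq\mathsf CW_i. \tag{5}$$

For any bounded $h_i\succeq0$ satisfying (4), equation (1) has a unique solution. The maps $z_i(\cdot,y)$ and $f_i(\cdot,y)$ have bounded first and second derivatives. The function $f_i$ is the sum of a linear function of $b$, which does not depend on $y$, and a bounded function. The matrix $J=\partial_bf_i$ is symmetric, and

$$J\preceq LI-\Gamma_i,\qquad JW_iJ\preceq\Gamma_i+J-Jh_i\Gamma_i-\Gamma_ih_iJ. \tag{6}$$

**Proof.** We have $H\Gamma H=XA^{-1}(A-I)A^{-1}X^\top\preceq(1-\mathsf c)H$, where $\mathsf c\le1/\|A\|$. The $i$-th diagonal block gives
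$$h_i\Gamma_ih_i+(H^\circ\Gamma H^\circ)_{ii}\preceq(1-\mathsf c)h_i.$$
This implies $h_i^{1/2}\Gamma_ih_i^{1/2}\preceq(1-\mathsf c)I$, which is equivalent to (4). It also implies the first part of (5) and $W_i\succeq\mathsf ch_i$. The second part of (5) follows from $(H^\circ H^\circ)_{ii}\preceq(H^2)_{ii}\preceq\|H\|h_i$.

Drop the index $i$. A solution of (1) has the form $z=b+h^{1/2}v$, where $v$ is a critical point of
$$\tfrac12|v|^2+\ell(z,y)-\tfrac12z^\top\Gamma z.$$
By (4), this function of $v$ is $\mathsf c$-strongly convex. This gives existence and uniqueness, and the implicit function theorem gives the derivative bounds. With $E=\nabla^2\ell-\Gamma$,
$$J=E-Eh^{1/2}(I+h^{1/2}Eh^{1/2})^{-1}h^{1/2}E,$$
which is symmetric and at most $E$. Next, (1) gives
$$f=(I-\Gamma h)^{-1}(\psi(z,y)-\Gamma b), \tag{7}$$
and the inverse is bounded by (4). Finally, $Z=\partial_bz=I-hJ$ satisfies $EZ=J$. Hence
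$$0\preceq Z^\top\nabla^2\ell\,Z=Z^\top J+Z^\top\Gamma Z=\Gamma+J-Jh\Gamma-\Gamma hJ-JWJ.\qquad\blacksquare$$

**Proof of Proposition 1.** Parametrize $a=(I+\Gamma K)\bar u$, so that $Ha=K\bar u$. Let $u_i=\psi_i(z_i(\tilde b_i,y_i),y_i)$ and $J_i=\partial_bf_i(\tilde b_i,y_i)$. Let $\Pi$ be the Frobenius projection onto $\{0\preceq\Gamma\preceq LI\}$. Consider the continuous map

$$\bar u_i'=\mathbb Eu_i,\qquad\Gamma_i'=\Pi(\Gamma_i+\mathbb EJ_i),\qquad\Lambda_i'=\mathbb E\sum_yf_i(\tilde b_i,y)\nabla\pi_i(y\mid t_i)^\top,$$
$$V_i'=\operatorname{Cov}\big(f_i-(\mathbb EJ_i)\tilde b_i-\Lambda_i't_i\big).$$

We have $|\bar u_i'|\le L$. Since $\sum_y\nabla\pi_i(y\mid t)=0$, the linear part of (7) cancels in $\Lambda_i'$. By Stein's lemma, $V_i'$ is the residual covariance of $f_i$ after linear regression on $(\tilde b_i,t_i)$, so the linear part cancels there too. Thus $\Lambda_i'$ and $V_i'$ are bounded independently of $(\bar u,\Lambda,V)$. Brouwer's theorem gives a bounded fixed point.

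At the fixed point, $\mathbb EJ_i$ lies in the normal cone of $\{0\preceq\Gamma\preceq LI\}$ at $\Gamma_i$. So $\mathbb EJ_i=N_+-N_-$, where $N_+\succeq0$ is supported on $\ker(LI-\Gamma_i)$ and $N_-\succeq0$ is supported on $\ker\Gamma_i$. By (6), $v^\top J_iv\le0$ on the first subspace and $v^\top J_iv\ge0$ on the second. Hence $\mathbb EJ_i=0$.

Finally, $\mathbb E\tilde b_i=h_ia_i-(K\bar u)_i$, so (7) gives
$$(I-\Gamma_ih_i)(\mathbb Ef_i-a_i)=\mathbb Eu_i-\bar u_i=0.$$
The other two equations hold by construction. $\blacksquare$

## Appendix B. Two Gaussian Lemmas

Let $g,g'$ be independent standard Gaussian vectors, and put $g_\rho=\rho g+\sqrt{1-\rho^2}\,g'$. For Lipschitz functions of $g$, the Gaussian covariance identity states that

$$\operatorname{Cov}(F,F')=\int_0^1\mathbb E\langle\nabla F(g),\nabla F'(g_\rho)\rangle\,d\rho. \tag{8}$$

Suppose that $Y,Y'$ are jointly Gaussian of bounded dimension, with cross-covariance $S$. For Lipschitz $\chi,\chi'$, (8) gives
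$$|\operatorname{Cov}(\chi(Y),\chi'(Y'))|\le\mathsf C|S|. \tag{9}$$
If the gradients are also Lipschitz, applying (9) to them inside (8) gives
$$|\operatorname{Cov}(\chi(Y),\chi'(Y'))|\le\mathsf C|S|\big(|S|+|\mathbb E\nabla\chi(Y)|\big). \tag{10}$$

For a $C^2$ vector-valued function $Y$ of $g$, put $\mathfrak h(Y)=\max_a(\mathbb E\|\nabla^2Y_a\|^2)^{1/2}$.

**Lemma 8.** Let $Y\in\mathbb R^m$ and $F\in\mathbb R$ be $C^2$ and $L$-Lipschitz functions of $g$.

(i) For $\chi$ that is $C^1$ and Lipschitz,
$$\big|\operatorname{Cov}(\chi(Y),F)-\mathbb E\nabla\chi(Y)^\top\operatorname{Cov}(Y,F)\big|\le\mathsf C\big(\mathfrak h(Y)+\mathfrak h(F)\big).$$

(ii) Let $\hat Y$ be Gaussian with the mean and covariance of $Y$. The Wasserstein distance $\mathcal W_2(Y,\hat Y)$ is bounded, and it tends to zero as $\mathfrak h(Y)\to0$, uniformly for fixed $m$ and $L$.

**Proof.** By (8), the covariance in (i) equals $\mathbb E[\nabla\chi(Y)^\top\tau]$, where
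$$\tau_a=\int_0^1\langle\nabla Y_a(g),\nabla F(g_\rho)\rangle\,d\rho.$$
The mean of $\tau_a$ is $\operatorname{Cov}(Y_a,F)$. By the Poincaré inequality, its standard deviation is at most $\mathsf C(\mathfrak h(Y)+\mathfrak h(F))$. This proves (i).

For (ii), center $Y$ and apply (i) with $F=\langle v,Y\rangle$ and $\chi(Y)=e^{\mathrm isF}$. The characteristic function of $F$ then satisfies the Gaussian differential equation up to an error $O(\mathfrak h(Y))$, locally uniformly in $s$. The laws of the centered vectors are uniformly sub-Gaussian, hence relatively compact in $\mathcal W_2$. This proves (ii). $\blacksquare$

**Lemma 9.** Fix $m\ge1$. Let $d_1,\dots,d_m$ be bounded diagonal matrices that are $C^1$ functions of $g$, uniformly Lipschitz in Frobenius norm, with $\|\mathbb Ed_l\|_2\to0$. Let $B,D_1,\dots,D_m$ be bounded and deterministic, with $\|D_l\|_4\to0$. Then $F=Bd_mD_m\cdots d_1D_1$ satisfies $\mathbb E\|F\|_4^4\to0$.

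**Proof.** We use induction on $m$. Put $F'=D_md_{m-1}\cdots d_1D_1$. By hypothesis or by induction, every contiguous subproduct of $F'$ that begins and ends with a matrix $D_l$ has $\mathbb E\|\cdot\|_4^4\to0$.

*Fluctuations.* For each $l$, write $F=P_ld_lS_l$, so that $S_l$ is such a subproduct. Then
$$|\nabla F_{ij}|^2\le\mathsf C\sum_{l,a}(P_l)_{ia}^2(S_l)_{aj}^2.$$
The rows and columns of $P_l$ have bounded norm. The Poincaré and Cauchy–Schwarz inequalities give
$$\mathbb E\|F-\mathbb EF\|_4^4\le\frac{\mathsf C}n\sum_l\sum_{i,j,a}\mathbb E\,(P_l)_{ia}^2(S_l)_{aj}^4\le\mathsf C\sum_l\mathbb E\|S_l\|_4^4\to0.$$

*Mean.* For $l<m$, write $F'=P_l'd_lS_l$. By (8),
$$\mathbb E[d_mF']=\mathbb Ed_m\,\mathbb EF'+\sum_{l<m}\int_0^1\mathbb E\big[(N_l\odot P_l')S_l\big]\,d\rho .$$
Here $\odot$ is the entrywise product and $(N_l)_{ab}=\langle\nabla(d_m)_{aa}(g_\rho),\nabla(d_l)_{bb}(g)\rangle$. The matrix $N_l$ is bounded, so
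$$\|N_l\odot P_l'\|_2\le\|N_l\|_4\|P_l'\|_4\le\mathsf C\|P_l'\|_4.$$
Hence $\|\mathbb EF\|_2\to0$, and therefore $\|\mathbb EF\|_4\to0$. $\blacksquare$

The lemma also holds when the $d_l$ are block-diagonal with rectangular blocks of bounded size. To see this, expand each $d_l$ according to the position of an entry within its block.

## Appendix C. An Iteration with Centered Derivatives

Let $w=(w_i)_{i\le n}$ be an affine function of a standard Gaussian vector $g\in\mathbb R^{O(n)}$, with bounded linear part and with blocks of bounded dimension. Let $D$ be bounded and deterministic, with $\|D\|_4\to0$. Let $\zeta^0\sim\mathcal N(0,U)$ be independent of $g$, where $U$ is bounded and block-diagonal. Define

$$Y^r=w+D\zeta^r,\qquad \zeta_i^{r+1}=\phi_i(Y_i^r).$$

Assume that the $\phi_i$ are $C^2$ with uniformly bounded first and second derivatives, and that

$$\mathbb E\phi_i(Y_i^0)=0,\qquad\mathbb E\nabla\phi_i(Y_i^0)=0,\qquad\operatorname{Cov}\phi_i(Y_i^0)=U_i,\qquad\|\operatorname{Cov}(Y^0)^\circ\|_4\to0. \tag{11}$$

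Write $J^r$ for the block-diagonal matrix with Jacobian blocks $\nabla\phi_i(Y_i^r)$.

**Proposition 10.** For each fixed $r$, the following hold.

(a) $\mathbb E\zeta^r\approx0$, $\operatorname{Cov}(\zeta^r)\approx U$ and $\operatorname{Cov}(\zeta^r,g)\approx0$.

(b) For any $w',D'$ with the properties of $w,D$, and with $O(n)$ blocks, $\mathcal W_2\big((w'+D'\zeta^r)_i,(w'+D'\zeta^0)_i\big)$ is small on average.

(c) Put $\Delta=\operatorname{Cov}(Y^{r+1}-Y^r)$. For every bounded $B\succeq0$,
$$\frac1n\mathbb E\,(\zeta^{r+2}-\zeta^{r+1})^\top B(\zeta^{r+2}-\zeta^{r+1})\le\frac1n\sum_i\operatorname{tr}\Big(B_{ii}\,\mathbb E\big[J_i^0\Delta_{ii}J_i^{0\top}\big]\Big)+o(1).$$

**Proof.** Constants may depend on $r$. All iterates are Lipschitz functions of the underlying standard Gaussian variables, so their covariances are bounded. We prove (a) by induction, together with the following statement.

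(H) For every bounded deterministic $B$ with $O(n)$ rows, $\mathfrak h((B\zeta^r)_j)\le\mathsf C\max_l|B_{jl}|+e_j$. Here $\mathsf C$ does not depend on $B$, and $e_j$ is small on average.

Both statements are clear for $r=0$. At any time, (a), (H) with $B=D'$ and Lemma 8(ii) imply (b). Suppose that (a) and (H) hold up to time $r$. By (b) and (11), $\mathbb E\zeta^{q+1}\approx0$ and $\mathbb EJ^q\approx0$ for all $q\le r$.

*Step 1: (H) at time $r+1$.* By the chain rule,
$$\nabla^2(B\zeta^{r+1})_j=\sum_{q\le r}\sum_lB^{(q)}_{jl}\,(\nabla Y^q_{i(l)})^\top\,\nabla^2\phi_l\,\nabla Y^q_{i(l)}.$$
Here $i(l)$ is the block containing the coordinate $l$, $B^{(r)}=B$, and $B^{(q)}=BJ^rD\cdots J^{q+1}D$ for $q<r$. Since $\nabla Y^q$ is bounded, the $q$-th term has operator norm at most $\mathsf C\max_l|B^{(q)}_{jl}|$. For $q<r$, Lemma 9 gives
$$\frac1n\sum_j\mathbb E\max_l|B_{jl}^{(q)}|^4\le\mathbb E\|B^{(q)}\|_4^4\to0.$$
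This proves (H).

*Step 2: a covariance comparison.* Let $q,q'\le r$. Let $(\hat Y,\hat Y')$ be a Gaussian pair with bounded covariance, whose mean and covariance are $\approx$ those of $(Y^q,Y^{q'})$. We claim that
$$\operatorname{Cov}(\zeta^{q+1},\zeta^{q'+1})\approx\operatorname{Cov}(\phi(\hat Y),\phi(\hat Y')). \tag{12}$$
Let $M$ be the difference of the two sides. It is bounded, so it suffices to show that $\frac1n\sum_{j,l}B_{jl}M_{jl}\to0$ whenever $\|B\|\le1$.

Fix $\varepsilon>0$. Write $B=B'+B''$, where $B'$ keeps the entries of absolute value greater than $\varepsilon$. Each row and column of $B'$ has at most $\varepsilon^{-2}$ nonzero entries, and $\|B'\|\le1/\varepsilon$. Apply Lemma 8(ii) to the corresponding pairs $(Y^q_i,Y^{q'}_{i'})$. Each block occurs in boundedly many pairs, so $B'$ contributes $o(1)$.

The matrix $B''$ is bounded for fixed $\varepsilon$. Its rows have norm at most one and its entries are at most $\varepsilon$. Lemma 8(i), (H) and $\mathbb EJ^q\approx0$ give
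$$\frac1n\sum_j\Big|\operatorname{Cov}\big(\zeta_j^{q+1},(B''\zeta^{q'+1})_j\big)\Big|\le\mathsf C\varepsilon+o(1).$$
For the Gaussian pair, let $S=\operatorname{Cov}(\hat Y,\hat Y')$ and $m_i=|\mathbb E\nabla\phi_i(\hat Y_i)|$, which is small on average. By (10), its contribution is at most
$$\frac{\mathsf C}n\sum_{i,i'}|B''_{ii'}|\,|S_{ii'}|\,(|S_{ii'}|+m_i)\le\mathsf C\varepsilon+o(1).$$
Letting $\varepsilon\to0$ proves (12).

*Step 3: (a) at time $r+1$.* Take $\hat Y=\hat Y'=Y^0$ in (12). By (10) and (11), the off-diagonal blocks of $\operatorname{Cov}\phi(Y^0)$ are $O(|\operatorname{Cov}(Y^0)_{ii'}|^2)$. Hence $\operatorname{Cov}(\zeta^{r+1})\approx U$. Lemma 8(i) with $F=(Bg)_j$ gives $\frac1n\sum_j|\operatorname{Cov}(\zeta_j^{r+1},(Bg)_j)|\to0$ for every bounded $B$. Hence $\operatorname{Cov}(\zeta^{r+1},g)\approx0$. This completes the induction.

*Step 4: proof of (c).* Put $S^r=\operatorname{Cov}(\zeta^{r+1},\zeta^r)$. We show inductively that $S^r\approx(S^r)^\top$. Stein's lemma and (11) give $S^0=0$.

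Suppose the claim holds at time $r$. By (a), the mean and covariance of $(Y^{r+1},Y^r)$ are $\approx$ those of $(Y^r,Y^{r+1})$. Let $(\hat Y,\hat Y')$ be Gaussian with the averages of these two means and covariances. This pair is exchangeable, so (12) gives the claim at time $r+1$.

Exchangeability also gives $\hat Y=P+P'$ and $\hat Y'=P-P'$, where $P'\sim\mathcal N(0,\Delta/4)$ is independent of $P$. For a Lipschitz function $F$, the Poincaré inequality conditionally on $P$ yields
$$\mathbb E\big(F(\hat Y)-F(\hat Y')\big)^2\le4\,\mathbb E\operatorname{Var}\big(F(\hat Y)\mid P\big)\le\mathbb E\,\nabla F(\hat Y)^\top\Delta\,\nabla F(\hat Y).$$
Taking $F=\langle v,\phi\rangle$ gives
$$\operatorname{Cov}(\phi(\hat Y)-\phi(\hat Y'))\preceq\mathbb E[\hat J\Delta\hat J^\top],\qquad\hat J=\nabla\phi(\hat Y).$$

By (9), an off-diagonal block of the right side has norm at most $\mathsf C|\Delta_{ii'}|\,(|\operatorname{Cov}(\hat Y)_{ii'}|+m_i)$. We have $\operatorname{Cov}(\hat Y)\approx\operatorname{Cov}(Y^0)$, so (11) and Cauchy–Schwarz show that the off-diagonal part is $\approx0$. In the diagonal blocks we may replace $\hat Y_i$ by $Y_i^0$, since their laws are close on average. Together with (12) and (a), this proves (c). $\blacksquare$

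## Appendix D. Proof of Theorem 2

Fix $\delta\in(0,1)$. In this appendix, $\mathsf C$ and $\mathsf c$ do not depend on $\delta$ or on the iteration number $r$. The $o(1)$ terms may depend on both.

**Step 1: smoothing the labels.** Let $\epsilon_i$ be i.i.d. standard normal variables, and let $\Phi$ be their distribution function. Generate $y_i$ by inverting its conditional distribution function at the uniform variable $2\Phi(|\epsilon_i|)-1$. Let $\omega_{iy}(t,\epsilon)$ be the indicator that the resulting label is $y$. Let $\omega_{iy}^\delta$ be its convolution with $\mathcal N(0,\delta^2I)$.

The functions $\omega_{iy}^\delta$ are smooth, are even in $\epsilon$, and sum to one. The link is Lipschitz, so $\mathbb E_\epsilon|\omega_{iy}^\delta-\omega_{iy}|\le\mathsf C\delta$ for every $t$. Put
$$f_i^\delta(b,t,\epsilon)=\sum_y\omega_{iy}^\delta(t,\epsilon)f_i(b,y).$$
By Lemma 7, $f_i^\delta$ has bounded first and second derivatives for fixed $\delta$, and
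$$\mathbb E\sup_b\Big(|f_i^\delta(b,t_i,\epsilon_i)-f_i(b,y_i)|^2+|\partial_bf_i^\delta(b,t_i,\epsilon_i)-\partial_bf_i(b,y_i)|^2\Big)\le\mathsf C\delta. \tag{13}$$

Let $\tilde Y_i=(\tilde b_i,t_i,\epsilon_i)$, and define
$$\phi_i(Y)=f_i^\delta(Y)-\mathbb Ef_i^\delta(\tilde Y_i)-\mathbb E\nabla f_i^\delta(\tilde Y_i)\,(Y-\mathbb E\tilde Y_i).$$
By Stein's lemma, $\phi_i(\tilde Y_i)$ is the residual of $f_i^\delta(\tilde Y_i)$ after $L^2$ projection onto affine functions. By Stein's lemma and evenness in $\epsilon$, the projection of $f_i(\tilde b_i,y_i)$ is within $\mathsf C\mathsf r_i$ of $a_i+\Lambda_i(t_i-\mathbb Et_i)$. Hence
$$\big\|a_i+\Lambda_i(t_i-\mathbb Et_i)+\phi_i(\tilde Y_i)-f_i(\tilde b_i,y_i)\big\|_{L^2}\le\mathsf C(\sqrt\delta+\mathsf r_i). \tag{14}$$

The matrix $U_i=\operatorname{Cov}\phi_i(\tilde Y_i)$ is bounded, by (7). Moreover, $\varrho_i=\|U_i-V_i\|\le\mathsf C(\sqrt\delta+\mathsf r_i)$. To correct this discrepancy exactly, set
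$$R_i=V_i^{1/2}(V_i+\varrho_iI)^{-1/2},\qquad N_i=(V_i-R_iU_iR_i)^{1/2},$$
with $R_i=I$ if $\varrho_i=0$. Since $0\preceq V_i+\varrho_iI-U_i\preceq2\varrho_iI$, the matrix $N_i$ is well defined, and
$$\|R_i\|\le1,\qquad\operatorname{tr}\big[(I-R_i)U_i(I-R_i)\big]+\operatorname{tr}N_i^2\le3k\varrho_i. \tag{15}$$

**Step 2: the iteration.** Take independent $\epsilon'\sim\mathcal N(0,I)$ and $\zeta^0\sim\mathcal N(0,U)$. Define
$$\eta^r=a+\Lambda(t-\mathbb Et)+N\epsilon'+R\zeta^r,\qquad b^r=-H^\circ\eta^r,$$
$$\zeta_i^{r+1}=\phi_i(b_i^r,t_i,\epsilon_i),\qquad\beta^r=-A^{-1}X^\top\eta^r.$$
The triple $(\eta^0,\beta^*,\epsilon)$ has the law of $(\tilde\eta,\beta^*,\epsilon)$. Proposition 10 therefore applies, with $Y^r=(b^r,t,\epsilon)$ and $D=(-H^\circ R,0,0)$. The coherence hypothesis gives both $\|D\|_4\to0$ and the last condition in (11).

Parts (a) and (b) of that proposition, together with (13)–(15), give
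$$\mathbb E\|(I-R)\zeta^r\|_2^2+\mathbb E\|\eta^{r+1}-f(b^r,y)\|_2^2\le\mathsf C\sqrt\delta+o(1). \tag{16}$$
For the second term, we first replace $f$ by $f^\delta$ using (13). Part (b) then transfers (14) from $\tilde Y_i$ to $Y_i^r$.

**Step 3: contraction.** Put
$$e_r=\mathbb E\|\Gamma^{1/2}(b^{r+1}-b^r)\|_2^2,\qquad\Delta_i=\operatorname{Cov}(b_i^{r+1}-b_i^r),\qquad J_i^\delta=\partial_b\phi_i(\tilde Y_i).$$
By Proposition 10(a), $\|\Delta_i\|\le\mathsf C$ up to an error that is small on average, and $e_0\le\mathsf C+o(1)$. Taking expectations in (6) and using (13), we obtain
$$\mathbb E[J_i^\delta W_iJ_i^\delta]\preceq\Gamma_i+\mathsf C(\sqrt\delta+\mathsf r_i)I. \tag{17}$$

We have $b^{r+2}-b^{r+1}=-H^\circ R(\zeta^{r+2}-\zeta^{r+1})$. By (16), removing $R$ changes $e_{r+1}$ by at most $\mathsf C\delta^{1/4}+o(1)$. Apply Proposition 10(c) with $B=H^\circ\Gamma H^\circ$, then (5), and then (17):
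$$e_{r+1}\le\frac{1-\mathsf c}n\sum_i\operatorname{tr}\big(\Delta_i\,\mathbb E[J_i^\delta W_iJ_i^\delta]\big)+\mathsf C\delta^{1/4}+o(1)\le(1-\mathsf c)e_r+\mathsf C\delta^{1/4}+o(1).$$
The same argument with $B=H^\circ H^\circ$ bounds $\mathbb E\|b^{r+2}-b^{r+1}\|_2^2$ by $\mathsf Ce_r+\mathsf C\delta^{1/4}+o(1)$. Consequently, for $r\ge1$,
$$\mathbb E\|b^{r+1}-b^r\|_2^2\le\mathsf C(1-\mathsf c)^r+\mathsf C\delta^{1/4}+o(1). \tag{18}$$

**Step 4: comparison with the minimizer.** Write $\beta=\beta^{r+1}$, $z=z(b^r,y)$, $f=f(b^r,y)$ and $h=H-H^\circ$. By (1),
$$X\beta-z=(b^{r+1}-b^r)-h(\eta^{r+1}-f).$$
Since $A\beta=-X^\top\eta^{r+1}$, the gradient of the objective at $\beta$ is
$$X^\top\big[\psi(X\beta,y)-\psi(z,y)-\Gamma(X\beta-z)+f-\eta^{r+1}\big].$$
The objective is $1$-strongly convex. Hence (16) and (18) give
$$\mathbb E\|\hat\beta-\beta^{r+1}\|_2^2+\mathbb E\|X\hat\beta-z(b^r,y)\|_2^2\le\mathsf C(1-\mathsf c)^r+\mathsf C\delta^{1/4}+o(1). \tag{19}$$

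**Step 5: conclusion.** By Proposition 10(a), the mean and covariance of $(\beta^{r+1},\beta^*)$ are $\approx$ those of $(\tilde\beta,\beta^*)$. Their quadratic forms have variance $O(n)$ by the Poincaré inequality. This proves (i) with $\beta^{r+1}$ in place of $\hat\beta$. Proposition 10(b) with $D'=(-TA^{-1}X^\top R,0)$, together with Gaussian concentration, proves (iii) for $\beta^{r+1}$.

For (ii), the arguments of $\chi_i$ have bounded second moments on average, so by truncation we may assume that $\chi_i$ is bounded. Replace $\chi_i(z_i(b_i^r,y_i),t_i,y_i)$ by
$$\sum_y\omega_{iy}^\delta(t_i,\epsilon_i)\,\chi_i(z_i(b_i^r,y),t_i,y),$$
at an expected cost of $\mathsf C\delta$. This is a Lipschitz function of $Y_i^r$. Its average over $i$ concentrates, and Proposition 10(b) identifies the mean.

Finally, use (19) and let $n\to\infty$, then $r\to\infty$ and $\delta\to0$. $\blacksquare$

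## Appendix E. Proofs of Theorems 4 and 5

**Proof of Theorem 4.** Take $a=0$ and parameters $(\Gamma_i,\Lambda_i,V_i)$ that do not depend on $i$. In (EQs) for $X$, replace $h_i$ and $\Omega_{ii}$ by their averages $\bar h$ and $\bar\Omega$ over $i$. Inequality (4) is preserved by averaging. So the argument of Proposition 1 gives a bounded solution $\theta$ of the last three averaged equations. The first equation holds by symmetry, because $f(-b,-y)=-f(b,y)$.

The spectrum of $A$ lies in a fixed compact subset of $[1,\infty)$. Hence $A^{-1}$ is uniformly approximable in operator norm by polynomials in $X^\top\Gamma X$. It follows that $H$ is approximable by linear combinations of words, multiplied on either side by constant block-diagonal matrices, with bounded coefficients.

For both designs, we deduce that $\|H^\circ\|_4\to0$ and $H-H^\circ\approx I_n\otimes\bar h$. We may then substitute $H-I_n\otimes\bar h$ for $H^\circ$ in
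$$\operatorname{Cov}(\tilde b)=H^\circ(\Lambda X\Sigma X^\top\Lambda^\top+V)H^\circ,\qquad\operatorname{Cov}(\tilde b,t)=-H^\circ\Lambda X\Sigma X^\top.$$
This shows that $\|\Omega-I_n\otimes\bar\Omega\|_4\to0$ for both designs.

The integrals in (EQs) and in Theorem 2(ii) are uniformly continuous in $(h_i,\Omega_{ii},\Gamma_i,\Lambda_i)$ on the relevant compact set. Therefore $\theta$ satisfies the hypotheses of Theorem 2 for both designs, and the predictions in (ii) agree. The predictions in (i) are normalized traces of matrices approximable by words, so they agree too. $\blacksquare$

**Proof of Theorem 5.** By Theorem 6, applied with $X=G$, each power of $GG^\top$ is close in $\|\cdot\|_4$ to a deterministic multiple of the identity. The Marchenko–Pastur theorem identifies the multiple as $m_r$. Thus $G$ satisfies (a) in probability, and Theorem 4 shows that (a) implies (b).

Assume (b). Take $\gamma=0$ and i.i.d. symmetric labels in $\{0,\pm1\}$ with $\mathbb P(y\ne0)=q$. Fix $\lambda>0$. For the loss $(z-y)^2/(2\lambda)$, the fitted values are $\hat z=H_\lambda y$, where $H_\lambda=K(K+\lambda I)^{-1}$. The variables $\hat z_i$ are uniformly sub-Gaussian.

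Replace the square by a smooth even convex function that agrees with it on $[-M,M]$, has bounded derivatives, and has no larger slope. The modified loss satisfies Assumptions 2 and 3. Evaluate its gradient at the ridge solution. Strong convexity then shows that the fitted values change in $\mathbb E\|\cdot\|_2^2$ by an amount tending to zero as $M\to\infty$, uniformly in $n$. Thus (b) also holds for the square loss.

By the sub-Gaussian bound, the averages over $i$ of
$$\mathbb E[\hat z_iy_i]=q(H_\lambda)_{ii}\qquad\text{and}\qquad\mathbb E\hat z_i^4=3q^2\big((H_\lambda^2)_{ii}\big)^2+(q-3q^2)\sum_j(H_\lambda)_{ij}^4$$
have the same limits for $X$ and $G$. Use $q=1/3$ and then $q=1$ to separate the two terms of the fourth moment. For $G$ we have $\|H_\lambda-h_\lambda I\|_4\to0$, where $h_\lambda$ is the Marchenko–Pastur integral of $x/(x+\lambda)$. Hence for $X$,
$$\frac1n\sum_i(H_\lambda)_{ii}\to h_\lambda,\qquad\frac1n\sum_{i,j}(H_\lambda)_{ij}^4\to h_\lambda^4.$$

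For $x,h\ge0$ we have $(x-h)^4\le x^4-h^4-4h^3(x-h)$. Applying this to the diagonal entries gives $\|H_\lambda-h_\lambda I\|_4\to0$.

The constants and the functions $x/(x+\lambda)$, $\lambda>0$, span a dense subspace of $C[0,s]$ for every $s>0$. Indeed, a measure that annihilates them has vanishing Stieltjes transform. Approximating $x^r$ in this way proves (a). $\blacksquare$

## Appendix F. Proofs of Theorem 6 and Proposition 3

**Proof of Theorem 6.** The Gaussian design satisfies the hypotheses with singleton groups. Its norm is bounded with high probability by a net argument, and (3) follows from the Poincaré inequality. It therefore suffices to show that the words of $X$ have deterministic approximations that depend only on $\mathcal E$.

Call
$$P=B_0(X^\top\Gamma^{(1)}X)B_1\cdots(X^\top\Gamma^{(d)}X)B_d$$
a *monomial of degree $d$*, where the $B_l$ are arbitrary bounded deterministic matrices. Every word has the form $XPX^\top$. Consider the following statements about all monomials of degree at most $d$. In both, the approximations are deterministic and depend only on $\mathcal E$ and the monomial.

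- $(\mathrm T_d)$: $\frac1p\operatorname{tr}P$ has an approximation with error $o_{\mathbb P}(1)$.
- $(\mathrm W_d)$: $\|XPX^\top-I_n\otimes\tau_n\|_4\to0$ in probability, for some $\tau_n$.

Statement $(\mathrm T_0)$ is trivial. By cyclicity of the trace, $(\mathrm W_d)$ and $(\mathrm T_d)$ imply $(\mathrm T_{d+1})$. It remains to show that $(\mathrm T_d)$ implies $(\mathrm W_d)$. We work on the event $\|X\|\le L$. When taking expectations over a group $\mathcal G$, we bound its indicator by that of $\|X_{-\mathcal G}\|\le L$.

Split every factor $X^\top\Gamma^{(l)}X$ into the contribution of $\mathcal G$ and the rest. The rows of $XPX^\top$ indexed by $\mathcal G$ become a sum of $2^d$ products
$$(X_{\mathcal G}P_1^-X_{\mathcal G}^\top)\,\Gamma'\,(X_{\mathcal G}P_2^-X_{\mathcal G}^\top)\,\Gamma''\cdots(X_{\mathcal G}P_s^-X^\top).$$
Here $\Gamma',\Gamma'',\dots$ are among the $\Gamma^{(l)}$, restricted to $\mathcal G$. Each $P_l^-$ is a monomial $P_l$ of degree at most $d$, computed without $\mathcal G$. It is independent of $X_{\mathcal G}$.

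By (3), we may replace $X_{\mathcal G}P_l^-X_{\mathcal G}^\top$ by $I\otimes\mathcal E(P_l^-)$, with expected squared Frobenius error $O(\varepsilon_n|\mathcal G|)$. The entries of $\mathcal E(P)$ have the form $\frac1p\operatorname{tr}(PS)$ with $S$ bounded. The difference $P_l-P_l^-$ is bounded and has rank $O(b_n)$. Hence $\mathcal E(P_l^-)=\mathcal E(P_l)+O(b_n/p)$, and $(\mathrm T_d)$ applies to $\mathcal E(P_l)$. Summing over groups proves the claim for entries whose row and column belong to the same group.

For the remaining entries, it suffices to prove that
$$\mathbb E\sum_{x}\sum_j(x^\top M_j)^4=o(|\mathcal G|)$$
uniformly over groups. Here $x$ ranges over the rows of $X_{\mathcal G}$, and $M_j$ ranges over the columns of the bounded matrix $M=P_s^-X_{-\mathcal G}^\top$. Take independent random signs $\sigma_j$ and put $B_\sigma=M\operatorname{diag}(\sigma)M^\top$, which is bounded. Then
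$$\sum_j(x^\top M_j)^4=\mathbb E_\sigma(x^\top B_\sigma x)^2.$$
By (3), the required expectation is at most
$$\mathsf C\varepsilon_n|\mathcal G|+2|\mathcal G|\,\mathbb E|\mathcal E(B_\sigma)|^2.$$
Finally, $\mathbb E_\sigma|\mathcal E(B_\sigma)|^2=\sum_j|\mathcal E(M_jM_j^\top)|^2=O(n/p^2)$. This proves $(\mathrm W_d)$. $\blacksquare$

**Proof of Proposition 3.** Sign symmetry gives $\mathbb EX=0$. Gaussian concentration and a net argument give $\|X\|\le\mathsf C$ with probability tending to one. Replace $X$ by its Frobenius projection onto this operator-norm ball. The projection is $1$-Lipschitz and commutes with sign changes of the blocks.

Fix bounded $(\Gamma,\Lambda,V)$, and let $M$ be $H^\circ$ or $\Omega^\circ$. In Frobenius norm, $M$ is an $O(p^{-1/2})$-Lipschitz function of the underlying Gaussian vector. Replacing $X_i$ by $-X_i$ changes the sign of $M_{ij}$ for $j\ne i$, so $\mathbb EM=0$. The Poincaré inequality gives $\mathbb E\|M\|_4^4=O(1/n)$.

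Moreover, $\|M\|_4$ is $O(n^{-3/4})$-Lipschitz. For fixed $\varepsilon>0$ and large $n$, it follows that
$$\mathbb P(\|M\|_4>\varepsilon)\le\exp(-\mathsf c\varepsilon^2n^{3/2}).$$
The matrix $M$ does not depend on $a$ or $\mu$, and it is Lipschitz in $(\Gamma,\Lambda,V)$ in operator norm. The admissible triples have an $\varepsilon$-net of size $(\mathsf C/\varepsilon)^{3k^2n}$. A union bound over this net completes the proof. $\blacksquare$
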